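\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\def\bR{\mathbb R}\def\bZ{\mathbb Z}\def\bT{\mathbb T}
\def\cX{\mathscr X}\def\cT{\mathcal T}
\def\wh{\widehat}\def\om{\omega}\def\da{\downarrow}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf On the exact moduli of continuity\\ of signed Takagi--Landsberg functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1cm}

\begin{abstract}
For $0<H<1$, let $\cX^H$ be the class of signed Takagi--Landsberg functions with Hurst parameter $H$. Schied, for $H=\frac12$, and Mishura and Schied, for general $H$, gave a bound for the uniform modulus of continuity of $\cX^H$ that is sharp along a subsequence. We determine this modulus for every step size. We also find the asymptotically smallest concave modulus of continuity within the class. We then show that, as $x$ runs through $\cX^H$, the numbers $\limsup_{h\da0}h^{-H}\max_t|x(t+h)-x(t)|$ fill exactly the interval
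$$\bigg[\frac1{2^{1-H}-1},\ \frac{(2/3)^{1-H}}{(2^H-1)(2^{1-H}-1)}\bigg].$$
As applications, we obtain the norm of Ciesielski's isomorphism and all values of the $\frac1H$-variation on $\cX^H$.
\end{abstract}

\section{Introduction}

This note is about the classes $\cX^H$, $0<H<1$, of Faber--Schauder series in which each tent function of width $r$ has height $r^H/2$ and an arbitrary sign. The class $\cX^{1/2}$ was studied by Schied~\cite{Schied}, and the general case by Mishura and Schied~\cite{MS}. Their members generalize Takagi's function~\cite{Takagi}, and they are also used as explicit integrators in pathwise calculus. We ask how large and how small their increments can be, and which intermediate behavior occurs. We first describe our answers in relation to these two lines of work.

\subsection{Contributions to the study of generalized Takagi functions}

Moduli of continuity of Takagi-type series were studied by K\^ono~\cite{Kono} and Allaart~\cite{Allaart}, under assumptions that exclude $\cX^H$. For the extrema of the Takagi--Landsberg functions, in which all signs are positive, see~\cite{GG,Schied,MS,HS}. Theorem~2.3 of~\cite{Schied} gives an explicit function $\om$ such that
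\begin{equation}\label{source}
\limsup_{h\da0}\max_{0\le t\le 1-h}\frac{|x(t+h)-x(t)|}{\om(h)}
\end{equation}
is at most $\sqrt2$, uniformly in $x\in\cX^{1/2}$. It equals $\sqrt2$ for one particular function, and it equals $1$ if all signs are positive. This theorem was extended to all $H$ in~\cite{MS}, which contains the best results known to us.

We improve these results in three ways. First, we determine the uniform modulus for every $h$ and replace the upper limit by a limit. The earlier bound turns out to be asymptotically sharp along only two of the sequences $(2^{-n}h)_n$, $\frac12<h\le1$. Second, we solve the opposite extremal problem, in which the signs are to make the modulus as small as possible. For instance, the minimum of~\eqref{source} is $9\sqrt2-12$. Third, we show that every constant between the two extremes occurs when increments are measured against $h^H$, or against any other concave function with the same dyadic scaling.

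The second and third results rest on a lemma according to which a partial Faber--Schauder sum can be continued without violating a given, sufficiently large, concave modulus. Its proof adapts McShane's extension argument~\cite{McShane} to a situation in which only two values are available at each new point.

\subsection{Contributions to H\"older estimates and pathwise integration}

Ciesielski~\cite{Ciesielski} showed that the Faber--Schauder expansion is an isomorphism between $\ell^\infty$ and a H\"older space. Our upper bound yields the exact norm of this isomorphism.

All functions in $\cX^H$ have the same variation of order $1/H$ along the dyadic partitions~\cite{Schied,MS}, which makes them suitable for F\"ollmer's calculus~\cite{Foellmer} and its extensions. Other sequences of partitions were recently studied by Cont~\cite{Cont} and by Das and Schied~\cite{DS}. In rough path theory one takes instead the supremum over all partitions. This supremum is known to be bounded on $\cX^H$; see~\cite{Schied,MS,DS}. We show that it does depend on the signs, and we determine its range.

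\bigskip

The results are stated in Section~\ref{results}, the main ones being Theorems~\ref{exact thm}, \ref{min thm}, and~\ref{range thm}. Section~\ref{proofs} contains the proofs.

\section{Statement of results}\label{results}

We fix $H\in(0,1)$ and put
$$a:=2^{-H},\qquad b:=2a=2^{1-H},\qquad \kappa:=\frac1{b-1},\qquad M:=\frac1{3(1-a)}.$$
Note that $b\kappa=\kappa+1$. Let $\bT_m:=2^{-m}\bZ\cap[0,1]$. A \emph{dyadic interval of generation $m$} is a closed interval $I$ between two neighboring points of $\bT_m$. The function
$$\psi_I(t):=|I|^{H-1}\dist(t,\bR\setminus I)$$
is a tent over $I$ with height $a^m/2$ and slopes $\pm b^m$. In the notation of~\cite{Schied,MS}, it is $2^{m(1/2-H)}e_{m,k}$. The class of signed Takagi--Landsberg functions is
$$\cX^H:=\Big\{\sum_I\theta_I\psi_I\,\Big|\,\theta_I\in\{-1,+1\}\Big\}\subset C[0,1],$$
where $I$ runs through all dyadic intervals. With $\phi(t):=\dist(t,\bZ)$, the choice $\theta_I\equiv1$ gives
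$$\wh x(t):=\sum_{m\ge0}a^m\phi(2^mt).$$
We denote by $x^*$ the function for which $\theta_I=-1$ if and only if $I\subset[\frac12,1]$. For $0\le h\le1$, let
$$\om_x(h):=\max_{0\le t\le1-h}|x(t+h)-x(t)|,\qquad \Omega(h):=\sup_{x\in\cX^H}\om_x(h).$$

The only earlier result that our proofs use is the following one from \cite[Section~2.2]{MS}:
\begin{equation}\label{max}
\text{$\max\wh x=M$, and the maximum is attained exactly at $\tfrac13$ and $\tfrac23$.}
\end{equation}
For comparison, the known bounds from \cite{Schied,MS} are $\om_{\wh x}\le\om_H$ and $\Omega\le b\,\om_H$, where
$$\om_H(h):=\kappa b^{n-1}h+Ma^{n-1}\qquad\text{for }2^{-n-1}<h\le2^{-n}.$$
Both are sharp in the sense of an upper limit, and $\om_{1/2}$ is the function $\om$ in \eqref{source}. To state our first result, we define for $u,h\ge0$
$$G(u):=\sum_{m\in\bZ}a^m\phi(2^mu),\qquad \Gamma(h):=\max_{0\le u\le h}\big(G(u)+G(h-u)\big).$$
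Then $G(u)=\wh x(u)+\kappa u$ on $[0,1]$, $G(u/2)=aG(u)$, and $\Gamma(h/2)=a\Gamma(h)$. Thus $\Gamma(h)/h^H$ is a continuous, positive, and periodic function of $\log_2h$.

\begin{theorem}[\bfseries Exact moduli of continuity]\label{exact thm}$ $
\begin{enumerate}[\rm(a)]
\item For all $h\in[0,1]$, we have $\om_{\wh x}(h)=\wh x(h)$ and
\begin{equation}\label{Omega}
\Omega(h)=\om_{x^*}(h)=\max_{\substack{0\le u,v\le1/2\\ u+v=h}}\big(\wh x(u)+\wh x(v)-2\min\{u,v\}\big).
\end{equation}
\item We have $\Omega(h)\le\Gamma(h)-\kappa h$ for $h\le1$, and $\Omega(h)\ge\Gamma(h)-(\kappa+1)h$ for $h\le\frac12$. In particular, $\lim_{h\da0}\Omega(h)/\Gamma(h)=1$.
\item If the signs of $x\in\cX^H$ are independent and symmetric random variables, then almost surely $\lim_{h\da0}\om_x(h)/\Gamma(h)=1$.
\end{enumerate}
\end{theorem}

The identity for $\wh x$ only expresses the subadditivity of $\phi$, and we claim no novelty for it. We do not have a closed form for the maximum in \eqref{Omega}. It can, however, be evaluated by the following recursion, which terminates if $h$ is a dyadic rational and converges geometrically otherwise.

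\begin{proposition}\label{rec prop}
We have $\Omega(h)=aF(2\phi(h),1/b)$, where $F$ is the unique bounded function on $[0,1]^2$ with
$$F(h,\sigma)=\begin{cases}h+aF\big(2h,\frac\sigma b\big)&\text{if }h\le\frac12,\\[1mm]
\max\Big\{h+aF\big(2-2h,\frac\sigma b\big),\ \frac{1+\sigma}2+aF\big(2h-1,\frac{1-\sigma}b\big)\Big\}&\text{if }h>\frac12.\end{cases}$$
Moreover, $F(0,\sigma)=0$ and $F(1,\sigma)=2M+\sigma/3$.
\end{proposition}

\begin{remark}
For $\frac12<h\le1$ we have $b\,\om_H(h)=\kappa h+2M$. By \eqref{max}, this equals $\Gamma(h)$ exactly for $h=\frac23$ and $h=1$. For all other $h\in(\frac12,1]$, the ratio of $\Omega(2^{-n}h)$ to the earlier bound $b\,\om_H(2^{-n}h)$ therefore has a limit smaller than $1$. Next, the recursion gives
$$\Omega\big(\tfrac3{16}\big)=\tfrac38a+a^3\big(2M-\tfrac16\big)+\tfrac1{48}\max\{36a^2+1,\,28a^2+5\},$$
which is not differentiable at $H=\frac12$. So the maximizers in \eqref{Omega}, unlike those in \eqref{max}, cannot be chosen independently of $H$.
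\end{remark}

We turn to the opposite extremal problem. Let $w_-$ be the concave function on $[0,\infty)$ that equals $\kappa h^H$ at $h=0$ and at $h=2^n$, $n\in\bZ$, and is affine between consecutive powers of two.

\begin{theorem}[\bfseries The smallest modulus of continuity]\label{min thm}$ $
\begin{enumerate}[\rm(a)]
\item Every $x\in\cX^H$ satisfies $\om_x(h)\ge w_-(h)-\kappa h$ for $h=2^{-n}$, $n\ge0$. Hence every concave majorant of $\om_x$ is at least $w_-(h)-\kappa h$ on all of $[0,1]$.
\item There exists $x_\circ\in\cX^H$ with $\om_{x_\circ}(h)\le w_-(h)$ for all $h\in[0,1]$.
\item If $b\le\frac12(1+\sqrt5)$, and in particular for $H=\frac12$, then $x_\circ$ can be chosen such that $\om_{x_\circ}(h)\le w_-(h)-\kappa h$ for $h\le\frac14$ and such that it attains the minimal oscillation
$$\min_{x\in\cX^H}\max_{s,t\in[0,1]}|x(t)-x(s)|=\frac{1+b}4.$$
\end{enumerate}
\end{theorem}

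\begin{remark}
The ratio $w_-/\om_H$ is invariant under $h\mapsto h/2$. On $(\frac12,1]$ it is a quotient of affine functions, and it is largest at $h=1$, because $\om_H(\frac12+)\ge a\,\om_H(1)$. Parts (a) and (b) thus give
$$\min_{x\in\cX^H}\limsup_{h\da0}\frac{\om_x(h)}{\om_H(h)}=\frac{b\kappa}{\kappa+2M},$$
which is $9\sqrt2-12\approx0.728$ for $H=\frac12$.
\end{remark}

A \emph{gauge} is a concave function $w:[0,\infty)\to[0,\infty)$ with $w(1)=1$ and $w(h/2)=aw(h)$ for all $h$. The main example is $w(h)=h^H$. The discontinuous function $\om_H$ is not a multiple of a gauge, and so the next theorem does not apply to it. We let
$$L_w(x):=\limsup_{h\da0}\frac{\om_x(h)}{w(h)},\qquad K_w:=\frac{2}{3(2^H-1)(2^{1-H}-1)\,w(2/3)}.$$

\begin{theorem}[\bfseries The range of the constants]\label{range thm}
For every $H\in(0,1)$ and every gauge $w$,
$$\{L_w(x)\,|\,x\in\cX^H\}=[\kappa,K_w].$$
The endpoints are attained by $x_\circ$ and $x^*$, and $L_w(\wh x)=K_w/b$.
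\end{theorem}

For $w(h)=h^H$ we write $L$ for $L_w$, and $K_w$ becomes
$$K_H:=\frac{(2/3)^{1-H}}{(2^H-1)(2^{1-H}-1)}.$$
For $H=\frac12$, the range of $L$ is thus $\big[1+\sqrt2,\sqrt{2/3}\,(3+2\sqrt2)\big]$. Let $[x]:=\sup_{0<h\le1}\om_x(h)/h^H$ be the H\"older seminorm. Since $[b\psi_I]=1$, Ciesielski's isomorphism from $\ell^\infty$ onto the space of $H$-H\"older functions vanishing at $0$, normed by $[\,\cdot\,]$, is the map
$$(T\xi)(t):=\xi_\emptyset t+\sum_I\xi_I\,b\,\psi_I(t).$$

\begin{corollary}\label{Holder cor}
We have $\kappa=[x_\circ]\le[x]\le[x^*]=K_H$ for all $x\in\cX^H$, and $[\wh x]=K_H/b$. Moreover,
$$\|T\|=\frac{(4/3)^{1-H}}{(2^H-1)(2^{1-H}-1)}.$$
\end{corollary}

The customary upper bound for $\|T\|$, which goes back to~\cite{Ciesielski}, has the numerator $2$. Our last result concerns the $\frac1H$-variation
$$V(x):=\sup\Big\{\Big(\sum_{i=1}^n|x(t_i)-x(t_{i-1})|^{1/H}\Big)^H\,\Big|\,n\ge1,\ 0=t_0<\dots<t_n=1\Big\}.$$

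\begin{corollary}\label{var cor}
We have $\{V(x)\,|\,x\in\cX^H\}=[\kappa,K_H]$ and $V(\wh x)=K_H/b$.
\end{corollary}

For $H=\frac12$, the supremum of the quadratic sums over all partitions therefore ranges over $[3+2\sqrt2,\frac23(17+12\sqrt2)]$, although the quadratic variation on $[0,1]$ along the dyadic partitions always equals $1$.

\section{Proofs}\label{proofs}

\subsection{Proofs of Theorem~\ref{exact thm} and Proposition~\ref{rec prop}}

Let $x\in\cX^H$, and let $I=[c,c+r]$ be a dyadic interval of generation $n$. The tents of earlier generations are affine on $I$. Hence
\begin{equation}\label{rescale}
x(c+ru)-x(c)=r^H\big(p_Iu+x_I(u)\big),\qquad0\le u\le1,
\end{equation}
where $|p_I|\le b^{-n}(1+b+\dots+b^{n-1})\le\kappa$, and where $x_I\in\cX^H$ carries the signs that $x$ has on the dyadic subintervals of $I$.

\begin{proof}[Proof of Theorem~\ref{exact thm}]
(a) The inequality $|\phi(t+h)-\phi(t)|\le\phi(h)$ gives $|\wh x(t+h)-\wh x(t)|\le\wh x(h)$, with equality for $t=0$.

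Now let $x\in\cX^H$ and $s<t$. Let $j$ be the generation and $c$ the midpoint of the smallest dyadic interval containing $[s,t]$. Then $u:=c-s$ and $v:=t-c$ belong to $(0,2^{-j-1}]$. Put $A_m:=a^m(\phi(2^mu)+\phi(2^mv))$, and consider the absolute value of the contribution of generation $m$ to $x(t)-x(s)$. For $m<j$ it equals $b^m(u+v)=A_m$. For $m=j$ it equals $b^j|u-v|=A_j-2b^j\min\{u,v\}$. For $m>j$ it is at most $a^m(\phi(2^ms)+\phi(2^mt))$, which equals $A_m$ because $2^mc\in\bZ$. Summing over $m$ and using $b^j\ge1$, we get
\begin{equation}\label{upper}
|x(t)-x(s)|\le\wh x(u)+\wh x(v)-2\min\{u,v\}.
\end{equation}
Conversely, for $0\le u\le v\le\frac12$ we have $x^*(\frac12-u)=\frac12-2u+\wh x(u)$ and $x^*(\frac12+v)=\frac12-\wh x(v)$. The difference of these values is the right-hand side of \eqref{upper}, and \eqref{Omega} follows.

(b) For $h\le1$, the number $\Gamma(h)-\kappa h$ is the maximum of $\wh x(u)+\wh x(v)$ over $u,v\ge0$ with $u+v=h$. For $h\le\frac12$, the constraint $u,v\le\frac12$ in \eqref{Omega} is void. It remains to note that $0\le2\min\{u,v\}\le h$ and that $\Gamma(h)$ is of the order $h^H$.

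(c) Fix $N\ge1$. For the $2^n$ intervals $I$ of generation $n$, the events that $x_I$ has the signs of $x^*$ in the first $N$ generations are independent. They have a common positive probability that does not depend on $n$. By the Borel--Cantelli lemma, almost surely such an $I$ exists for all large $n$, and then $\|x_I-x^*\|_\infty\le2Ma^N$. Fix $j\ge1$ and write $h=2^{-n}r$ with $2^{-j-1}<r\le2^{-j}$. For small $h$, \eqref{rescale} and parts (a) and (b) give
$$\frac{\om_x(h)}{\Gamma(h)}\ge\frac{\Omega(r)-\kappa r-4Ma^N}{\Gamma(r)}\ge1-\frac{(2\kappa+1)r+4Ma^N}{\Gamma(r)}.$$
Letting first $N$ and then $j$ tend to infinity shows that the lower limit is at least $1$. Finally, $\om_x\le\Gamma$ by (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rec prop}]
Define
$$F(h,\sigma):=\max\{\wh x(u)+\wh x(v)+\sigma(u-v)\,|\,u,v\ge0,\ u+v=h\}.$$
By symmetry, $u-v$ may be replaced by $v-u$ or by $|u-v|$. For $u\le\frac12$ we have $\wh x(u)=u+a\wh x(2u)=u+a\wh x(1-2u)$. Substitute $(u',v')=(2u,2v)$ if $h\le\frac12$, and $(u',v')=(1-2u,1-2v)$ if $h>\frac12$. This turns \eqref{Omega} into the asserted formula for $\Omega$. It also shows that the maximum defining $F(h,\sigma)$, restricted to $u,v\le\frac12$, equals $h+aF(2\phi(h),\sigma/b)$.

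As $\sigma\ge0$, the only other pairs to be considered are those with $u\ge\frac12$, where $h>\frac12$. For them, $u':=2u-1$ and $v':=2v$ satisfy $u'+v'=2h-1$ and
$$\wh x(u)+\wh x(v)+\sigma(u-v)=\frac{1+\sigma}2+a\Big(\wh x(u')+\wh x(v')+\frac{1-\sigma}b(v'-u')\Big).$$
This proves the recursion. Its right-hand side is a contraction in the supremum norm, which gives uniqueness. Clearly $F(0,\sigma)=0$. Hence $F(1,\cdot)$ is the unique bounded solution of $F(1,\sigma)=\max\{1,\frac{1+\sigma}2+aF(1,\frac{1-\sigma}b)\}$, and $2M+\sigma/3$ solves this equation.
\end{proof}

\subsection{Proof of Theorem~\ref{min thm}}

In this subsection, $W:[0,\infty)\to[0,\infty)$ is continuous, concave, and nondecreasing, with $W(0)=0$. We say that a function $y$ \emph{obeys} $W$ if $|y(t)-y(s)|\le W(|t-s|)$ for all $s,t$. The first lemma is well known; for $W(h)=h^H$ see \cite[Lemma 5.1]{KP}.

\begin{lemma}\label{interp lemma}
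Let $y$ be a function on a closed interval $D$, and let $E\subset D$ be closed. Suppose that each component of $D\setminus E$ is an interval $(c,d)$ such that $c,d\in E$ and $y$ is affine on $[c,d]$. If $y$ obeys $W$ on $E$, then it obeys $W$ on $D$.
\end{lemma}

\begin{proof}
For $s,t\in[c,d]$ we have $|y(t)-y(s)|\le\frac{|t-s|}{d-c}W(d-c)\le W(|t-s|)$. For $s\notin(c,d)$, the function $t\mapsto|y(t)-y(s)|-W(|t-s|)$ is convex on $[c,d]$, and so it is maximal at an endpoint. Apply this first for $s\in E$ and then for arbitrary $s$.
\end{proof}

\begin{lemma}\label{sign lemma}
Let $y$ obey $W$ on a closed interval $D$. Suppose that $y$ is affine on a dyadic interval $I\subset D$ with interior $I^\circ$, midpoint $m$, and length $r$, and that
\begin{equation}\label{W cond}
2W(r/2)-W(r)\ge r^H.
\end{equation}
Put $U:=\inf_{s\in D\setminus I^\circ}\big(y(s)+W(|m-s|)\big)$. If $y(m)+r^H/2\le U$, then $y+\psi_I$ obeys $W$. Otherwise, $y-\psi_I$ obeys $W$.
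\end{lemma}

\begin{proof}
Let $U':=\sup_{t\in D\setminus I^\circ}(y(t)-W(|m-t|))$, so that $U'\le y(m)\le U$. For $s,t\in D\setminus I^\circ$, the distances $d_1:=|m-s|$ and $d_2:=|m-t|$ are at least $r/2$, and
$$\big(y(s)+W(d_1)\big)-\big(y(t)-W(d_2)\big)\ge W(d_1)+W(d_2)-W(d_1+d_2).$$
By concavity, the right-hand side is nondecreasing in $d_1$ and in $d_2$. So \eqref{W cond} yields $U-U'\ge r^H$. In both cases of the assertion, the value of the new function at $m$ therefore lies in $[U',U]$. Hence this function obeys $W$ on $(D\setminus I^\circ)\cup\{m\}$, and Lemma~\ref{interp lemma} applies.
\end{proof}

A \emph{tree} is a finite or infinite set $\cT$ of dyadic intervals which, together with $I$, contains all dyadic intervals that contain $I$. A \emph{partial sum} is a function $y=\sum_{I\in\cT}\theta_I\psi_I$, where $\cT$ is a tree and $\theta_I\in\{-1,+1\}$. Its \emph{nodes} are $0$, $1$, and the endpoints and midpoints of the intervals in $\cT$.

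\begin{lemma}\label{completion lemma}
Let $y$ be a partial sum that obeys $W$, and suppose that \eqref{W cond} holds for the length $r$ of each dyadic interval not in $\cT$. Then some $x\in\cX^H$ obeys $W$ and agrees with $y$ at all nodes of $y$.
\end{lemma}

\begin{proof}
List the missing intervals by increasing generation and add their tents one at a time. When it is the turn of $I$, the current function is affine on $I$, and Lemma~\ref{sign lemma} provides a sign for which $W$ is still obeyed. The limit $x$ belongs to $\cX^H$ and obeys $W$. All added tents vanish at the nodes of $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{min thm}]
(a) Starting from $[0,1]$, pass $n$ times from an interval $I$ to the half on which $\theta_I\psi_I$ increases. Over the resulting interval, $x$ has the increment
\begin{equation}\label{steep}
2^{-n}(1+b+\dots+b^{n-1})=\kappa(a^n-2^{-n})=w_-(2^{-n})-\kappa2^{-n}.
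\end{equation}

(b) For $r=2^{-n}$ we have $2w_-(r/2)-w_-(r)=\kappa(b-1)r^H=r^H$. So Lemma~\ref{completion lemma} applies to $y=0$ and $W=w_-$.

(c) Let $W(h):=w_-(h)-\kappa h$ for $h\le\frac14$, and $W(h):=R:=(1+b)/4$ for $h\ge\frac14$. Our assumption says that $W(\frac18)=(1+b+b^2)/8\le R$. Hence $W$ is nondecreasing and concave. It satisfies \eqref{W cond} for $r=2^{-n}\le\frac14$. The sum $y$ of the three tents of generations $0$ and $1$ takes the values $0,R,\frac12,R,0$ on $\bT_2$, and $R>\frac12$. So $y$ obeys $W$ by Lemma~\ref{interp lemma}, and Lemma~\ref{completion lemma} yields a function $x_\circ$ that obeys $W$. Its oscillation is at most $R$. By \eqref{steep} with $n=2$, no smaller oscillation is possible.
\end{proof}

\subsection{Proof of Theorem~\ref{range thm}}

Fix a gauge $w$. It is continuous and nondecreasing, and it equals $h^H$ at $0$ and at the powers of two. Hence it is of the order $h^H$. Concavity gives $w_-\le\kappa w$ and
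\begin{equation}\label{w sum}
w(u)+w(v)\le2w\Big(\frac{u+v}2\Big)=b\,w(u+v).
\end{equation}
Let $q_w:=G(\frac13)/w(\frac13)=G(\frac23)/w(\frac23)$. From $G(\frac13)=\kappa/3+M$ one computes $bq_w=K_w$. By \eqref{max}, we have $G(u)\le\kappa u+M$ on $[\frac13,\frac23]$, with equality at both endpoints. This line is thus a chord of the concave function $q_ww$. By scaling and \eqref{w sum}, we obtain
\begin{equation}\label{G bound}
G\le q_ww\quad\text{and}\quad\Gamma\le K_ww,\qquad\text{with equality at }2^{n}/3,\ n\in\bZ.
\end{equation}
Theorems~\ref{exact thm} and~\ref{min thm} now give $L_w(\wh x)=q_w$ and $\kappa=L_w(x_\circ)\le L_w(x)\le L_w(x^*)=K_w$ for all $x\in\cX^H$. It remains to show that every $K\in(\kappa,K_w)$ is a value of $L_w$.

We will produce the value $K$ near the point $\frac12$ and let Lemma~\ref{completion lemma} choose all other signs. A \emph{branch} is a function $f(u)=p_0u+y(u)$ on $[0,1]$, where $p_0\in\bR$ and $y$ is a partial sum. Its nodes are those of $y$. Two branches $f$ and $g$ define a function $z$ on $[-1,1]$ by
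\begin{equation}\label{z def}
z(u):=f(u),\qquad z(-u):=-g(u),\qquad0\le u\le1.
\end{equation}
The nodes of $z$ are those of $f$ and the negatives of those of $g$.

\begin{lemma}\label{glue lemma}
A number $K\ge\kappa$ is a value of $L_w$ on $\cX^H$ in each of the following situations.
\begin{enumerate}[\rm(a)]
\item Some $z$ as in \eqref{z def} obeys $Kw$ and has nodes $s_j<t_j$ such that $t_j-s_j\to0$ and $(z(t_j)-z(s_j))/w(t_j-s_j)\to K$.
\item With $q:=K/b$, some branch $f$ obeys $Kw$, satisfies $|f|\le qw$, and has positive nodes $u_j\to0$ with $f(u_j)/w(u_j)\to q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $z^0$ arise from $z$ by omitting the linear terms of both branches. Then $y(t):=\psi_{[0,1]}(t)+az^0(2t-1)$ is a partial sum. It differs by a Lipschitz function from $az(2t-1)$, which obeys $Kw$. Hence $y$ obeys $W(h):=Kw(h)+ch$ for some $c\ge0$. Since $K(b-1)\ge1$, this $W$ satisfies \eqref{W cond} for all $r=2^{-n}$. The function $x$ from Lemma~\ref{completion lemma} has $L_w(x)\le K$. It agrees with $y$ at $(1+s_j)/2$ and $(1+t_j)/2$, and so $L_w(x)=K$.

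(b) Take $g=f$. Then $z$ obeys $Kw$ by \eqref{w sum}, and (a) applies with $s_j=-u_j$ and $t_j=u_j$.
\end{proof}

A \emph{chain} is a branch whose tree consists of the intervals $[0,2^{-k}]$, $k\ge0$. We denote their signs by $\theta_k$ and put $p_k:=f(2^{-k})/a^k$. Then
\begin{equation}\label{p rec}
p_{k+1}=\frac{p_k+\theta_k}b.
\end{equation}
This recursion leaves $[-\kappa,\kappa]$ invariant.

\begin{lemma}\label{chain lemma}
Let $f$ be a chain with $|p_k|\le q$ for all $k$. Suppose that either $q=\kappa$, or $b\le\frac32$ and $\kappa/b\le q\le\kappa$. Then $|f|\le qw$, and $f$ obeys $bqw$.
\end{lemma}

\begin{proof}
The bound $|f|\le qw$ holds at the nodes, and hence everywhere by concavity. For the second claim, by Lemma~\ref{interp lemma} and scaling, it suffices to compare the values at $1$ and at $r=2^{-k}$, $k\ge1$. With $S:=1+b+\dots+b^{k-1}$, we have
$$|f(1)-f(r)|\le q(1-r)+rS,\qquad w(1-r)\ge1-r+(b-1)r.$$
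The second bound is the chord of $w$ over $[\frac12,1]$. So it is enough that $rS\le q(b-1)(1-r+br)$, that is,
$$\frac\kappa q\,S\le2^k-1+b.$$
This is clear for $q=\kappa$. In the other case it follows from $b^2+\dots+b^k\le2^k-1$, which holds because $b^2\le3$ and $b^i\le2^{i-1}$ for $i\ge3$.
\end{proof}

We will steer \eqref{p rec} toward a target $p'\in(0,\kappa)$ by expanding $p'$ in base $b$, in the manner of R\'enyi~\cite{Renyi}. Let $\beta_0:=p'$ and $\beta_{j+1}:=b\beta_j-\sgn\beta_j$, where $\sgn0:=1$. As long as $\beta_j>1$, we have $\beta_{j+1}>0$ and $\kappa-\beta_{j+1}=b(\kappa-\beta_j)$. So $(\beta_j)$ decreases until it enters $[-1,1]$ at some index $j_0$, and it stays there afterwards. Given $p_k$ and $N$, the signs $\theta_{k+i}:=\sgn\beta_{N-i-1}$, $0\le i<N$, yield
\begin{equation}\label{steer}
p_{k+i}=\beta_{N-i}+b^{-i}(p_k-\beta_N),\qquad0\le i\le N.
\end{equation}
We now distinguish three cases.

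\medskip

\noindent{\it Case 1: $\kappa<K\le b\kappa$ and $b\le\frac32$.}
Let $q:=K/b$. Since $\kappa\ge2\ge b+\frac12$, we have $q>1+\frac1{2b}$. By Lemmas~\ref{glue lemma}~(b) and~\ref{chain lemma}, it suffices to find a chain with $|p_k|\le q$ for all $k$ and $\limsup_kp_k=q$. We start from $p_0=0$ and show that any finite piece in $[-q,q]$ can be continued, within $[-q,q]$, so as to end arbitrarily close to a given $p'\in(1,q)$. Repeating this with $p'\uparrow q$ gives the chain.

If $\frac12<|\beta_j|\le1$, then $|\beta_{j+1}|\le\frac12$. So we can choose an arbitrarily large $N$ with $|\beta_N|\le\frac12$. First use the signs $\theta_k=-\sgn p_k$. Then $|p_{k+1}|=\big||p_k|-1\big|/b$. Hence $|p_k|$ stays in $[0,q]$ and tends to $1/(b+1)<\frac12$, and the signs of $p_k$ eventually alternate. We can thus wait until $|p_k-\beta_N|\le\frac12$, and then apply \eqref{steer}. For $1\le i\le N-j_0$ we get $|p_{k+i}|\le1+\frac1{2b}<q$. For $N-j_0<i\le N$ we get $|p_{k+i}|\le p'+b^{j_0-N}$, which is less than $q$ for large $N$. Finally, $|p_{k+N}-p'|\le b^{-N}$.

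\medskip

\noindent{\it Case 2: $b\kappa<K<K_w$.}
Now $q:=K/b$ lies in $(\kappa,q_w)$. Let $\wh x^n(u):=\sum_{0\le m<n}a^m\phi(2^mu)$ and
$$Q_n(p):=\max_{0<u\le1}\frac{pu+\wh x^n(u)}{w(u)},\qquad0\le p\le\kappa.$$
By concavity of $w$, the maximum is attained in $\bT_n\setminus\{0\}$. So $Q_n$ is continuous and strictly increasing. We have $Q_0(\kappa)=\kappa$, and $Q_n(\kappa)\uparrow q_w$ by \eqref{G bound}. The symmetry of $\wh x^n$ and the identity $\wh x^n(u/2)=a(u/b+\wh x^{n-1}(u))$ give $Q_n(0)=Q_{n-1}(1/b)<Q_{n-1}(\kappa)$. Let $n$ be minimal with $Q_n(\kappa)>q$. Then $Q_n(0)<q$, and so $Q_n(p^*)=q$ for some $p^*\in(0,\kappa)$.

Choose $\ell$ with $1+a^\ell\le b(1-2^{-\ell})$. Note that $\beta_j\ge-1>-a\kappa$. By alternately using \eqref{steer}, with large $N$ and targets $p'\uparrow p^*$, and runs of $n+\ell$ positive signs, we obtain a chain $f_0$ with $|p_k|\le\kappa$ and indices $k_j\ge\ell$, $j\ge1$, such that
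\begin{enumerate}[(i)]
\item $0\le p_{k_j}\le p^*$ and $p_{k_j}\to p^*$;
\item $p_k\ge-a\kappa$ for $k_j-\ell\le k\le k_j$;
\item $\theta_k=+1$ for $k_j\le k<k_j+n+\ell$, and $k_{j+1}\ge k_j+n+\ell$.
\end{enumerate}
For each $j$, add to $f_0$ all $\psi_I$ for which $I\subset(0,2^{-k_j}]$ has generation less than $k_j+n$. These tents are supported in the block $B_j:=[2^{-k_j-n},2^{-k_j}]$. The resulting branch $f$ satisfies $f\ge f_0$, with equality outside the blocks and at the powers of two. Define $f_j$ on $[0,2^{-k_j}]$ by
$$f_j(2^{-k_j}u):=a^{k_j}\big(p_{k_j}u+\wh x^n(u)\big).$$
By (i) we have $0\le f_j\le qw$, and so $f_j$ obeys $qw$ by the subadditivity of $\phi$. By (iii),
\begin{equation}\label{block}
f=f_j\text{ on }B_j,\qquad f\ge f_j\text{ on }[2^{-k_j-n-\ell},2^{-k_j-n}].
\end{equation}
Hence $|f|\le qw$, and the maximum of $f/w$ over the nodes in $B_j$ is $Q_n(p_{k_j})$, which tends to $q$. By Lemmas~\ref{interp lemma} and~\ref{glue lemma}~(b), it remains to show that $|f(t)-f(s)|\le bq\,w(t-s)$ for nodes $s<t$.

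If $s\le2^{-\ell}t$, this follows from $w(s)+w(t)\le(1+a^\ell)w(t)\le b\,w(t-s)$. If $s$ and $t$ lie in the same block, it follows from \eqref{block}. If both are powers of two, it follows from Lemma~\ref{chain lemma}, by which $f_0$ obeys $b\kappa w$. In all other cases $s>2^{-\ell}t$, one of the points lies in some $B_j$ and is not a power of two, and the other is a power of two outside $B_j$. We will use that, if $s\le t/4$ and $f(t)\ge-aq\,w(t)$, then
\begin{equation}\label{quarter}
f(s)-f(t)\le q(a^2+a)w(t)=bq\,\frac{w(t/2)+w(t)}2\le bq\,w(t-s).
\end{equation}

Suppose that $t\in B_j$. Then $f(t)-f(s)\le f_j(t)-f_j(s)\le qw(t-s)$ by \eqref{block}. Since $t\ge3\cdot2^{-k_j-n}$, $s\le2^{-k_j-n-1}$, and $f(t)\ge0$, the bound \eqref{quarter} applies as well.

Suppose that $s\in B_j$. If $t=2^{1-k_j}$, then \eqref{p rec} gives $|f(t)-f(t/2)|\le\kappa w(t/2)$, and \eqref{block} gives $|f(t/2)-f(s)|\le qw(t/2-s)$. We conclude by \eqref{w sum}. If $t\ge2^{2-k_j}$, then \eqref{quarter} applies because of (ii), and $f(t)-f(s)\le f_0(t)-f_0(s)\le b\kappa w(t-s)$. This completes Case~2.

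\medskip

\noindent{\it Case 3: $\kappa<K\le b\kappa$ and $b>\frac32$.}
Here $a>\frac34$. We take $g=w_-$, which is the chain with $p_k\equiv\kappa$, and extend $z$ to $(-\infty,1]$ by $z(-u):=-w_-(u)$. If $z$ is to obey $Kw$, then $f$ must stay below the ceiling
$$C(t):=\inf_{u\ge0}\big(Kw(t+u)-w_-(u)\big),\qquad t\ge0.$$
We will construct $f$ so that it comes very close to $C$. The expression to be minimized is at least $(K-\kappa)w(u)$ and is concave in $u$ between consecutive powers of two. So the infimum is attained at $0$ or at a power of two. The function $C$ is concave and nondecreasing, with $C(0)=0$ and $C(t/2)=aC(t)$. Taking $u=1$ shows that
\begin{equation}\label{q bound}
0\le q:=C(1)\le K/a-\kappa\le\kappa.
\end{equation}

We start from $f(u)=qu$. Then $0\le f\le C$ on $[0,1]$, and $z$ obeys $Kw$. We add tents one at a time, always keeping a tree, according to the following \emph{greedy rule}: the sign is $+1$ if the resulting value at the midpoint $m$ of the tent is at most $C(m)$, and it is $-1$ otherwise. We call $d(s):=C(s)-f(s)$ the \emph{gap} at $s$. The gap at a node is nonnegative and is not changed by later steps.

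\smallskip

{\it Step 1: The chain.} Consider the tents over $[0,2^{-k}]$, and put $\gamma_k:=d(2^{-k})/a^k=q-p_k$ and $\lambda:=q/\kappa\in[0,1]$. By \eqref{p rec},
$$\gamma_0=0,\qquad\gamma_{k+1}=\frac{\gamma_k+\lambda-\theta_k}b,\qquad\theta_k=+1\iff\gamma_k+\lambda\ge1.$$
If $\theta_k=+1$, then $\gamma_{k+1}\le\gamma_k/b$. If $\theta_k=-1$, then $\gamma_{k+1}<2/b=1/a$. Hence $\gamma_k\le1/a$ for all $k$.

We claim that $\gamma_k\le a$ infinitely often. There are infinitely many positive signs, for otherwise $\gamma_k$ would tend to $(1+\lambda)\kappa>1$, which forces a positive sign. Let $\theta_{k-1}=+1$. If $\theta_k=+1$, then $\gamma_{k+1}\le1/(ab^2)$. If $\theta_k=-1$, then $b\gamma_k=\gamma_{k-1}+\lambda-1<1/a-\gamma_k$, so that $\gamma_k<1/(a(b+1))$. Both bounds are less than $1/(2a)<a$, which proves the claim.

\smallskip

{\it Step 2: Excursions toward the ceiling.} Call a dyadic interval $I$ \emph{good} if the gap is at most $|I|^H$ at one endpoint and at most $|I|^H/a$ at the other. If $\gamma_k\le a$ and $R:=2^{-k-1}$, then $[R,2R]$ is good. We claim that a greedy step on a good interval $I\subset[R,2R]$ of length $r$ leaves a gap of at most $r^H$ at the midpoint $m$ and makes one half of $I$ good.

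The right derivative of $C$ satisfies $C'(2R)=C'(R)/b$. Comparison with the chord over $[R/2,R]$ gives $C'(R)\le2(1-a)qR^{H-1}$. Since $(b-1)q\le1$, the slopes of $C$ on $[R,2R]$ differ by at most $(1-a)R^{H-1}/a\le(1-a)r^{H-1}/a$. Therefore $C(m)$ exceeds the mean of the values of $C$ at the endpoints of $I$ by $cr^H$, where $0\le c\le(1-a)/(4a)$.

Let the gaps at the endpoints be $\gamma r^H\le\gamma'r^H$, so that $\gamma\le1$ and $\gamma'\le1/a$. Before the step, the gap at $m$ is $\mu r^H$, with $\mu:=\frac12(\gamma+\gamma')+c$. If $\mu<\frac12$, then the sign is $-1$, the new gap is $(\mu+\frac12)r^H<r^H$, and $\gamma\le\mu<a$. If $\mu\ge\frac12$, then the sign is $+1$, and the new gap is
$$\Big(\mu-\frac12\Big)r^H\le\frac{3-a}{4a}\,r^H\le ar^H,$$
because $a\ge\frac34$. In both cases, the half of $I$ that contains the endpoint with gap $\gamma r^H$ has one gap of at most $ar^H=(r/2)^H$ and another of at most $r^H$. So it is good.

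We can now describe the construction. We add the tents over $[0,2^{-k}]$ for $k=0,1,\dots$ Whenever $\gamma_k\le a$, the tent over $[0,2^{-k}]$ is followed by $k$ greedy steps along nested good intervals, beginning with $[2^{-k-1},2^{-k}]$. These steps do not affect the chain. They yield a node $t_k\in[2^{-k-1},2^{-k}]$ with $d(t_k)\le a^{2k+1}$. By Steps 1 and 2, every interval $J$ used in the construction satisfies
\begin{equation}\label{invariant}
d(s)\le|J|^H/a\qquad\text{if $s$ is an endpoint or the midpoint of $J$.}
\end{equation}

\smallskip

{\it Step 3: The function $z$ continues to obey $Kw$.} Suppose that $z$ obeys $Kw$ before the step on an interval $I$ with midpoint $m$, and let $\cT$ be the finite tree after that step. By Lemma~\ref{sign lemma} with $W=Kw$, it suffices to show that $U=C(m)$. The infimum over $s\le0$ in the definition of $U$ equals $C(m)$. By concavity, the infimum over $s\ge0$ is attained at a node. So we must show that
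\begin{equation}\label{no block}
f(s)+Kw(|m-s|)\ge C(m)\qquad\text{for all nodes $s>0$ with $s\ne m$.}
\end{equation}
Let $J$ be a shortest interval in $\cT$ that has $s$ as an endpoint or as its midpoint, and put $\rho:=|J|/2$. Then $s\ge\rho$, and $d(s)\le\rho^H/a^2$ by \eqref{invariant}. Moreover, $|m-s|\ge\rho$. Otherwise $m$ would be an interior point of a dyadic interval of length $\rho$ with endpoint $s$. That interval would contain $I$ and thus belong to $\cT$, contrary to the choice of $J$.

For $t\ge0$ let $E(t):=Kw(|t-s|)-C(t)+C(s)$, so that \eqref{no block} reads $E(m)\ge d(s)$. For $t\le s-\rho$ we have $E(t)\ge K\rho^H$. On $[s,\infty)$ the function $E$ is nondecreasing, because each of the functions $t\mapsto w(t-s)-w(t+u)$ is. By concavity, $C(s+\rho)-C(s)\le C(2\rho)-C(\rho)=q(1-a)\rho^H/a$. Thus, on whichever side of $s$ the point $m$ lies,
$$\frac{a^2E(m)}{\rho^H}\ge Ka^2-qa(1-a)\ge K(a^2+a-1)+\kappa a(1-a)\ge\kappa(2a-1)=1.$$
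Here we have used \eqref{q bound}, $K\ge\kappa$, and $a^2+a>1$. This proves \eqref{no block}.

\smallskip

The limiting function $z$ therefore obeys $Kw$. For the infinitely many $k$ with $\gamma_k\le a$, let $u_k$ be a minimizer in the definition of $C(t_k)$ that is $0$ or a power of two. Since $(K-\kappa)w(u_k)\le C(t_k)\to0$, we have $u_k\to0$. So $-u_k$ is a node of $z$ for large $k$, and
$$\frac{z(t_k)-z(-u_k)}{w(t_k+u_k)}=K-\frac{d(t_k)}{w(t_k+u_k)}\ge K-a^k.$$
Lemma~\ref{glue lemma}~(a) applies. This completes Case~3 and the proof of Theorem~\ref{range thm}.\qed

\subsection{Proofs of Corollaries~\ref{Holder cor} and~\ref{var cor}}

\begin{proof}[Proof of Corollary~\ref{Holder cor}]
The lower bounds for the seminorms follow from $[x]\ge L(x)$ and Theorem~\ref{range thm}. The upper bounds follow from \eqref{G bound} with $w(h)=h^H$, Theorem~\ref{exact thm}, and $w_-(h)\le\kappa h^H$. The derivation of \eqref{upper} remains valid whenever $|\theta_I|\le1$ for all $I$. So $\|\xi\|_\infty\le1$ implies
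$$\om_{T\xi}(h)\le h+b\,\Omega(h)\le b\,\Gamma(h)+(1-b\kappa)h\le bK_Hh^H.$$
As $bx^*$ is of the form $T\xi$ with $\|\xi\|_\infty=1$, we get $\|T\|=bK_H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{var cor}]
The functional $V$ is a seminorm, it is lower semicontinuous under uniform convergence, and $V(x)\le[x]$. For lower bounds we use a covering argument of the kind familiar from Brownian motion~\cite{Taylor}. Suppose that there are $n$, $N$, and $c>0$ with the following property: for all $j\ge0$, each dyadic interval of generation $n+jN$ contains points $s<t$ of $\bT_{n+(j+1)N}$ with $|x(t)-x(s)|\ge c(t-s)^H$. Then $V(x)\ge c$. Indeed, select such an interval $[s,t]$ in each interval of generation $n$, and repeat this in each interval of generation $n+N$ that is not yet covered, and so on. After $j$ rounds, the selected intervals do not overlap and have total length at least $1-(1-2^{-N})^j$.

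By \eqref{rescale} and by \eqref{steep} applied to $x_I$, every $x\in\cX^H$ has this property with $c=\kappa-2\kappa b^{-N}$, for all large $N$. Hence $\kappa\le V(x)\le K_H$ and $V(x_\circ)=\kappa$.

Next, let $y\in\cX^H$ and $0<c<L(y)$. By continuity, there are $N$ and $s<t$ in $\bT_N$ with $|y(t)-y(s)|-\kappa(t-s)>c(t-s)^H$. By \eqref{rescale}, we get $V(x)\ge c$ whenever $x_I$ has the signs of $y$ in the first $N$ generations, for all $I$ of the generations $n,n+N,n+2N,\dots$ Taking $x=y=\wh x$ gives $V(\wh x)=K_H/b$. Taking $y=x^*$ shows that, for any $n$, the value $V(x)$ can be brought arbitrarily close to $K_H$ by changing only signs of generations $n$ and higher.

Now fix $v\in[\kappa,K_H]$ and put $x_0:=x_\circ$. Suppose that $V(x_{j-1})\le v$, and take $n_j$ with $2K_Ha^{n_j}<1/j$. We can make $V$ larger than $v-1/j$ by changing signs of $x_{j-1}$ in generations $n_j$ and higher. Carry out these changes in one interval $I$ of generation $n_j$ at a time. Each step adds a function whose increment over any $[s,t]$ is at most $2K_H|[s,t]\cap I|^H$ in absolute value, and so it changes $V$ by less than $1/j$. Stopping as soon as $V>v-1/j$, we obtain $x_j\in\cX^H$ with $v-1/j<V(x_j)\le v$. We require in addition that $n_{j+1}>n_j$ be so large that the inequality $V(x_j)>v-1/j$ is witnessed by a partition contained in $\bT_{n_{j+1}}$. Then the functions $x_j$ converge uniformly to some $x\in\cX^H$ that agrees with $x_j$ on $\bT_{n_{j+1}}$ for every $j$. Hence $V(x)\ge v$, and lower semicontinuity gives $V(x)\le v$.
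\end{proof}

\end{document}
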